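\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Eff}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\begin{document}

\title{{\huge\bf Asymptotically perfect asymmetric\\ covering codes of growing radius}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K^+(n,R)$ be the least size of a set $\C$ of binary words of length
$n$ such that any word can be turned into a member of $\C$ by raising at
most $R$ of its 0's. Cooper, Ellis and Kahng proved that
$K^+(n,R)\in\Theta(2^n/n^R)$ for constant $R$. We show that
$$K^+(n,R)=(1+o(1))\,\frac{R!\,2^{n+R}}{n^R}$$
uniformly for $1\leq R\leq(\log n)^{1/18}$. Thus the asymmetric
sphere-covering bound is asymptotically exact, even when the radius grows
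like a power of $\log n$. The construction uses the divisor class group of
the Hermitian curve, a random coloring of the cube, and residues of
polynomials. For constant $R$ we also obtain polynomial-time computable
codes within any fixed factor $1+\varepsilon$ of optimal, which answers a
question of the same authors.
\end{abstract}

\section{Introduction}

How efficiently can the cube be covered by balls that extend in only one
direction? Write $Q_n=\{0,1\}^n$, and let $w(x)$ be the number of 1's in the
word $x$. We say that $y$ \emph{$R$-covers} $x$ if $y$ is obtained from $x$
by raising at most $R$ 0's to 1's. An \emph{$(n,R)^+$-code} is a subset of
$Q_n$ whose members together $R$-cover $Q_n$, and $K^+(n,R)$ is the least
size of such a code. A typical word has weight near $n/2$, and so for small
$R$ it covers about $(n/2)^R/R!$ words. The size to aim for is therefore
$$\Psi(n,R):=\frac{R!\,2^{n+R}}{n^R},$$
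and we call $|\C|/\Psi(n,R)$ the \emph{density} of the code $\C$.

These codes were introduced by Cooper, Ellis and Kahng \cite{CEK}, who
showed that the optimal density is bounded for each constant $R$. The bound
$O(R\log R)$ follows from the method of Krivelevich, Sudakov and Vu
\cite{KSV}; see Ellis \cite{E}. The best earlier constants known to us come
from Tur\'an systems, through a reduction of Gao, Kuang, Pikhurko and Wang
\cite{GKPW}. As $n\to\infty$, they are $4$ for $R=1$ and $8$ for $R=2$
\cite{GKPW}, and $(1+o(1))R\log R$ for large $R$ \cite{P}. X.~Liu and
Pikhurko \cite{LP} extended the last estimate for Tur\'an systems to growing
$R$. For ordinary (symmetric) covering codes of constant radius, the optimal
density was recently shown to tend to 1; see M.~Liu \cite{L} and the
independent work cited there. The construction in \cite{L} uses the freedom
to flip any coordinate, and its length is at least doubly exponential in $R$.

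We prove that the optimal asymmetric density tends to 1 uniformly for
$R\leq(\log n)^{1/18}$. As in \cite{L}, we cut a word into blocks, use the
block weights to narrow down where to make changes, and finish the choice
with linear checks on the colors of the blocks. Two further difficulties
arise here. The available changes depend on the word, so a suitable coloring
has to be built. Also, a color carries only about $\log n$ bits, so the
choice among exponentially many sets of $R$ blocks must be made with a number
of bits polynomial in $R$.

We need one construction from \cite{CEK}. Write $(x|y)$ for concatenation and
$X\oplus Y=\{(x|y):x\in X,\,y\in Y\}$. A \emph{patched $(n,R)^+$-code} is a
pair $(S,T)$ of subsets of $Q_n$ such that $S$ $R$-covers every word outside
$T$. If $\C$ is an $(m,R)^+$-code, then the \emph{semi-direct sum}
$(S,T)\boxplus\C=(S\oplus Q_m)\cup(T\oplus\C)$ is an $(n+m,R)^+$-code. Hence
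\begin{equation}\label{eq:semi}
K^+(n+m,R)\leq 2^m|S|+K^+(m,R)\,|T|.
\end{equation}
Throughout, $[m]=\{1,\ldots,m\}$, logarithms are natural, and implied
constants are absolute except in Section~\ref{sec:explicit}.

Section~\ref{sec:curve} collects the facts we use about divisors.
Section~\ref{sec:color} colors the cube with nearly $n/2$ colors so that
almost every color appears immediately above almost every word. The
asymptotic formula is Theorem~\ref{thm:main} in Section~\ref{sec:bounds}.
Section~\ref{sec:explicit} treats polynomial-time codes, and
Section~\ref{sec:conclusion} describes what remains open.

\section{Divisors on the Hermitian curve}\label{sec:curve}

Let $\ell$ be a large power of 2, and put
$$q=\ell^2,\qquad g=\ell(\ell-1)/2,\qquad M=\ell^3+1.$$
The following facts can be found in \cite[Sections 5.1--5.3 and 6.4]{St}.
The Hermitian curve $Y^\ell+Y=X^{\ell+1}$ over $\F_q$ has genus $g$ and
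exactly $M$ places $P_1,\ldots,P_M$ of degree one. If $\Eff_m$ is the set of
its effective divisors of degree $m$, then
\begin{equation}\label{eq:zeta}
Z(\tau):=\sum_{m\geq0}|\Eff_m|\tau^m=\prod_P\frac1{1-\tau^{\deg P}}
=\frac{(1+\ell\tau)^{2g}}{(1-\tau)(1-q\tau)}\qquad(|\tau|<1/q),
\end{equation}
and its class number is $(\ell+1)^{2g}$.

Let $G$ be the divisor class group modulo the class of $P_1$, so that
$|G|=(\ell+1)^{2g}$, and write $[D]$ for the image of a divisor $D$ in $G$.
By the Riemann--Roch theorem, every $\gamma\in G$ equals $[D_\gamma]$ for
some $D_\gamma\in\Eff_g$. Fix one $D_\gamma$ for each $\gamma$, and call
these divisors \emph{standard}. For an effective divisor $D$, let
$$J(D)=\{j\in[M]:P_j\mbox{ has multiplicity exactly one in }D\}.$$

\begin{lemma}\label{lem:div}
For large $\ell$ we have $|\Eff_g|\leq(1+2\ell^{-2})|G|$, and all but at most
$e^{-\ell/10}|G|$ of the divisors $D\in\Eff_g$ satisfy
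$\ell/2\leq|J(D)|\leq2\ell$.
\end{lemma}
\proof Reading off the coefficient of $\tau^g$ in (\ref{eq:zeta}),
$$|\Eff_g|=\sum_{i=0}^g\binom{2g}{i}\ell^i(1+q+\cdots+q^{g-i})
\leq\frac{q}{q-1}\,q^g(1+1/\ell)^{2g}=\frac{q}{q-1}|G|.$$
For $z>0$, modifying the Euler factors at $P_1,\ldots,P_M$ gives
$$\sum_{D\geq0}z^{|J(D)|}\tau^{\deg D}
=Z(\tau)\bigl(1+(z-1)\tau(1-\tau)\bigr)^M.$$
Take $\tau=(1-1/g)/q$. Then $\tau^{-g}Z(\tau)\leq8g|G|$ and
$M\tau(1-\tau)=\ell+O(1)$. All terms on the left are positive, so for
$z\in\{1/2,2\}$,
$$\sum_{D\in\Eff_g}z^{|J(D)|}\leq O(g)\,|G|\,e^{(z-1)\ell}.$$
The number of exceptional divisors is thus at most
$O(g)|G|(2^{\ell/2}e^{-\ell/2}+4^{-\ell}e^{\ell})$, which is less than
$e^{-\ell/10}|G|$. \qed

\medskip
We regard a word $x\in Q_{Mb}$ as a sequence of \emph{blocks}
$x_1,\ldots,x_M\in Q_b$. Given a shift $\gamma_0\in G$, define
\begin{equation}\label{eq:gamma}
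\gamma(x)=\gamma_0-\sum_{j=1}^M w(x_j)[P_j].
\end{equation}
Raising any 0 in block $j$ subtracts $[P_j]$ from $\gamma(x)$. Checksums
taken from algebraic curves have been used before for constant-weight
error-correcting codes \cite{XL}.

\section{Colorings of the cube}\label{sec:color}

An \emph{upper neighbor} of $x$ is a word obtained by raising exactly one 0
of $x$. Given a coloring of $Q_n$ from a finite set of colors, we say that
$x$ \emph{misses} a color if no upper neighbor of $x$ has that color. The
\emph{defect} of the coloring is the probability that a uniformly random word
misses a uniformly random color. Appending coordinates that the coloring
ignores does not increase the defect. Neither does reducing the number of
colors, provided that we keep those missed least often and recolor the other
words arbitrarily.

\subsection{A random coloring in rounds}

For $x\in Q_{Mb}$, let $\Gamma_j(x)$ be the set of upper neighbors of $x$
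that differ from it in block $j$. In the next lemma, $k$ blocks take turns at
supplying a color to $x$, in the spirit of the R\"odl nibble \cite{R}. A word
takes a color only if that color is still wanted in all the directions the
word serves. This is feasible because the outcome of each turn does not
depend on the blocks whose turns come later.

\begin{lemma}\label{lem:rounds}
Let $k\geq2$, $M\geq k+2$ and $d\geq k^{4kM}$ be integers. There are random
colorings $\chi_U:Q_{Mb}\to[M]\times[d]$, one for each $k$-set
$U\subseteq[M]$, with the following property. Fix a $k$-set $J\subseteq[M]$,
a color $(a,c)$ with $a\notin J$, and a word $x$ with at least $d$ 0's in
every block. Then with probability at least $1-(2+\log k)/k$, there are
$j\in J$ and $y\in\Gamma_j(x)$ such that
$$\chi_{(J\setminus\{j\})\cup\{a\}}(y)=(a,c).$$
\end{lemma}
\proof Define $v_1=k$ and $v_{s+1}=v_s-1+1/v_s$. Then $1<v_s\leq k$ and
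$v_s\geq k-s+1$, so
\begin{equation}\label{eq:v}
v_{k+1}=\sum_{s=1}^k\frac1{v_s}\leq1+\log k.
\end{equation}
Set
$$\delta=\frac1{6k},\quad \beta_s=\frac1{v_s}-\frac1{v_s^2},\quad
\rho_s=\frac{v_s}{k\cdot k!},\quad \mu_s=d\rho_s^{M-k},\quad
B_s=(1+\delta)\mu_s,$$
and note that $\rho_1=1/k!$ and $\rho_{s+1}=(1-\beta_s)\rho_s$.

An \emph{arrangement} is a sequence $\pi=(\pi_1,\ldots,\pi_k)$ of distinct
elements of $[M]$. We write $\{\pi\}$ for its underlying set, and
$\pi^{s\to i}$ for the result of replacing $\pi_s$ by $i$. A random choice
indexed by a word \emph{ignores} a set of blocks if one and the same choice
is used for words that differ only in those blocks. Apart from these
identifications, the choices in each step below are made independently.

\smallskip\noindent\emph{The process.} For every $k$-set $U$ and word $y$,
choose a uniformly random \emph{role} $(\sigma,s)$, where $\sigma$ is an
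arrangement of $U$ and $s\in[k]$, ignoring the blocks in $U$. For every
$k$-set $J$, color $(a,c)$ with $a\notin J$, and word $x$, choose a uniformly
random arrangement of $J$, called the \emph{schedule}, ignoring the blocks
in $J$.

A \emph{request} is a quadruple $(\pi,a,c,x)$ with $a\notin\{\pi\}$. It is
\emph{open at time $1$} if $\pi$ is the schedule of $(\{\pi\},a,c,x)$. For
$s=1,\ldots,k$, round $s$ consists of three steps.
\begin{enumerate}
\item For each arrangement $\sigma$ and word $y$, let $\Lambda_s(\sigma,y)$
be the set of $c\in[d]$ such that $(\sigma^{s\to i},\sigma_s,c,y)$ is open at
time $s$ for all $M-k$ indices $i\notin\{\sigma\}$. Call $(\sigma,y)$
\emph{overloaded} if $|\Lambda_s(\sigma,y)|>B_s$.
\item Each pair $(\sigma,y)$ that is not overloaded \emph{picks} at most one
element of $\Lambda_s(\sigma,y)$, each element having probability $1/B_s$.
This choice ignores the blocks $\sigma_{s+1},\ldots,\sigma_k$.
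\item Consider any request $(\pi,a,c,x)$, open or not, and put
$\sigma=\pi^{s\to a}$. Its \emph{candidates} are the $y\in\Gamma_{\pi_s}(x)$
such that $(\{\sigma\},y)$ has role $(\sigma,s)$, $c\in\Lambda_s(\sigma,y)$,
and $(\sigma,y)$ is not overloaded. If there are $Y$ candidates, then
$(\sigma,y)$ picks $c$ for some candidate $y$ with probability
$\beta=1-(1-1/B_s)^Y$. If $\beta\geq\beta_s$, \emph{strike} the request when
this happens and a coin of bias $\beta_s/\beta$ lands heads. If
$\beta<\beta_s$, call the request \emph{starved}, and strike it when a coin
of bias $\beta_s$ lands heads. The coins ignore the blocks
$\pi_{s+1},\ldots,\pi_k$.
\end{enumerate}
A request is open at time $s+1$ if it is open at time $s$ and is not struck
in round $s$. By induction on $s$,
\begin{equation}\label{eq:ignore}
\mbox{whether $(\pi,a,c,x)$ is open at time $s$ does not depend on
$x_{\pi_s},\ldots,x_{\pi_k}$.}
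\end{equation}
Indeed, (\ref{eq:ignore}) at time $s$ shows that $\Lambda_s(\sigma,y)$ does
not depend on the blocks $\sigma_{s+1},\ldots,\sigma_k$. So the
identifications in steps 2 and 3 make sense, and they give
(\ref{eq:ignore}) at time $s+1$.

Finally, if $(U,y)$ has role $(\sigma,s)$ and $(\sigma,y)$ picks $c$ in round
$s$, put $\chi_U(y)=(\sigma_s,c)$. Assign all remaining values arbitrarily.

\smallskip\noindent\emph{Independence.} Fix $a$ and $s\leq k$. Call a family
of pairs $(\pi,x)$ with $a\notin\{\pi\}$ \emph{separated} if its arrangements
agree outside position $s$, and any two members with the same arrangement
$\pi$ have words that differ in a block outside $\{\pi\}$. For a separated
family with $f$ members, let $A_c$ be the event that all the requests
$(\pi,a,c,x)$ are open at time $s$. We claim that, conditionally on all the
roles,
\begin{equation}\label{eq:indep}
\mathbf{P}(A_c)=\rho_s^f,\qquad
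\mathbf{P}(A_c\cap A_{c'})\leq\rho_s^{2f}\quad(c\neq c').
\end{equation}
The schedules involved are distinct, which gives a factor $1/k!$ for each
request. Now condition on everything before a round $r<s$. Each request is
struck in that round with probability exactly $\beta_r$. The member $(\pi,x)$
uses only its own coins and the picks of the pairs $(\pi^{r\to a},y)$ with
$y\in\Gamma_{\pi_r}(x)$. By separation, different members use disjoint sets
of these choices, and so behave independently. Within one member, the
different $y$ pick independently and each picks at most one element. Since
$1-2/B_r\leq(1-1/B_r)^2$, the events that no candidate picks $c$ and that no
candidate picks $c'$ are nonpositively correlated. The same is then true of
their complements, and it remains true after the independent coins are
included. Hence neither of the two requests is struck with probability at
most $(1-\beta_r)^2$. Multiplying over $r<s$ proves (\ref{eq:indep}).

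\smallskip\noindent\emph{Starvation is rare.} The pairs $(\sigma^{s\to i},y)$
with $i\notin\{\sigma\}$ are separated. By (\ref{eq:indep}),
$|\Lambda_s(\sigma,y)|$ has mean $\mu_s$ and variance at most $\mu_s$. Thus
$(\sigma,y)$ is overloaded in round $s$ with probability at most
$1/(\delta^2\mu_s)$.

Now let $J,a,c,x$ be as in the statement, let $\pi$ be an arrangement of $J$,
put $\sigma=\pi^{s\to a}$, and fix $d$ words $y\in\Gamma_{\pi_s}(x)$. Of the
conditions for $c\in\Lambda_s(\sigma,y)$, the one with $i=\pi_s$ says, by
(\ref{eq:ignore}), that $(\pi,a,c,x)$ is open at time $s$. The others concern
the pairs $(\pi^{s\to i},y)$ with $i\notin J\cup\{a\}$. All these pairs, for
all $d$ words $y$, form a separated family together with $(\pi,x)$, because
the words $y$ differ in block $\pi_s$. Applying (\ref{eq:indep}) to
subfamilies, we see that the corresponding events are mutually independent
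and independent of the roles. So, given that $(\pi,a,c,x)$ is open at time
$s$, the number of our words $y$ that have the right role and satisfy
$c\in\Lambda_s(\sigma,y)$ is binomial with mean
$$\nu=\frac{d\rho_s^{M-k-1}}{k\cdot k!}=\frac{\mu_s}{v_s}\geq dk^{-kM}.$$
By Chebyshev's inequality, it is less than $(1-\delta)\nu$ with conditional
probability at most $1/(\delta^2\nu)$. By Markov's inequality, more than
$\delta\nu$ of the $d$ pairs $(\sigma,y)$ are overloaded with unconditional
probability at most $d/(\delta^3\mu_s\nu)$. If neither happens, then
$Y\geq(1-2\delta)\nu$, and
$$\beta\geq1-e^{-(1-3\delta)/v_s}\geq\frac{1-3\delta}{v_s}-\frac1{2v_s^2}
\geq\beta_s.$$
Therefore the request is open at time $s$ and starved in round $s$ with
probability at most $2d/(\delta^3\nu^2)\leq432k^{3+2kM}/d$. Summed over the
$k\cdot k!\leq k^k$ choices of $\pi$ and $s$, this is at most $1/k$.

\smallskip
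To finish, let $\pi$ be the schedule of $(J,a,c,x)$. The request
$(\pi,a,c,x)$ is never struck with probability
$\prod_s(1-\beta_s)=v_{k+1}/k$. Otherwise it is first struck in some round
$s$. Unless it is starved in that round, some candidate
$y\in\Gamma_{\pi_s}(x)$ then receives the color $(a,c)$ under $\chi_U$, where
$U=(J\setminus\{\pi_s\})\cup\{a\}$. The lemma now follows from
(\ref{eq:v}). \qed

\subsection{Colorings of small defect}

The checksum (\ref{eq:gamma}) lets us merge the colorings $\chi_U$ into one.

\begin{prop}\label{prop:color}
For large $n$, there is a coloring of $Q_n$ with $\lfloor n/2\rfloor$ colors
and defect at most $(\log n)^{-0.24}$.
\end{prop}
\proof Let $\ell$ be the largest power of 2 not exceeding $(\log n)^{0.245}$,
and use the notation of Section~\ref{sec:curve}. Put $b=\lfloor n/M\rfloor$
and $d=\lfloor b/2-b^{2/3}\rfloor$. Since $\ell^4\log\ell=o(\log n)$,
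Lemma~\ref{lem:rounds} applies for every $k$ with $\ell/2\leq k\leq2\ell$.
Take its colorings for all these $k$, and an independent uniform
$\gamma_0\in G$. For $y\in Q_{Mb}$, put $U=J(D_{\gamma(y)})$ and
$\chi(y)=\chi_U(y)$, coloring $y$ arbitrarily if $|U|$ is out of range.

Choose $x\in Q_{Mb}$ and $(a,c)\in[M]\times[d]$ uniformly. Let $D$ be the
standard divisor with $[D]=\gamma(x)-[P_a]$. It is uniform among the standard
divisors and independent of $(x,a,c)$. Consider the following conditions.
\begin{enumerate}
\item Every block of $x$ has at least $d$ 0's.
\item $\ell/2\leq|J(D)|\leq2\ell$, and $P_a$ does not occur in $D$.
\item $D-P_j+P_a$ is standard for every $j\in J(D)$.
\end{enumerate}
The first fails with probability at most $Me^{-2b^{1/3}}$, by Hoeffding's
inequality. The second fails with probability at most $e^{-\ell/10}+g/M$.
Suppose that the second holds and the third fails for $j$. Then $(D,a)$ is
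determined by $j$, the nonstandard divisor $D^*=D-P_j+P_a$, and the element
$a$ of $J(D^*)$, a set of size at most $2\ell$. By Lemma~\ref{lem:div}, this
accounts for at most $M\cdot2\ell^{-2}|G|\cdot2\ell$ of the $M|G|$ pairs
$(D,a)$. So all three conditions hold with probability $1-O(1/\ell)$.

When they hold, every $y\in\Gamma_j(x)$ with $j\in J(D)$ has
$D_{\gamma(y)}=D-P_j+P_a$, and is therefore colored by $\chi_U$ with
$U=(J(D)\setminus\{j\})\cup\{a\}$. By Lemma~\ref{lem:rounds}, the expected
defect of $\chi$ is $O(\ell^{-1}\log\ell)$. Fix an outcome that is no worse
than average, and append $n-Mb$ ignored coordinates. Adding unused colors to
bring their number from $Md$ up to $\lfloor n/2\rfloor$ increases the defect
by $O(b^{-1/3})$. \qed

\medskip
Patching a code of radius $R$ will cost a factor of more than $R^R$, so we
need a much smaller defect. The first step is a product construction based on
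the checksum of Varshamov and Tenengolts \cite{VT}.

\begin{lemma}\label{lem:product}
Given $\chi_0:Q_b\to\Z_N$, color $u=(u_1|\cdots|u_m)\in Q_{mb}$ by
$$\chi_1(u)=\Bigl(\sum_j j\,w(u_j),\ \sum_j\chi_0(u_j)\Bigr)
\in\Z_m\times\Z_N.$$
The fraction of colors missed by $u$ under $\chi_1$ is the average of the
fractions missed by $u_1,\ldots,u_m$ under $\chi_0$.
\end{lemma}
\proof The upper neighbors of $u$ that add $j$ to the first coordinate are
exactly those in $\Gamma_j(u)$. Their second coordinates form a translate of
the set of colors of the upper neighbors of $u_j$. \qed

\begin{prop}\label{prop:boost}
Let $L$ be a sufficiently large integer with $L\leq2(\log n)^{1/17}$, and let
$1\leq N\leq(1-3/L)n/2$. Then $Q_n$ has a coloring with $N$ colors and defect
at most $e^{-L}$.
\end{prop}
\proof Put $\varepsilon=1/(8L^4)$, $m=L^6$ and
$b=\lfloor(1-1/L)n/m\rfloor$. Since $4/17<0.24$,
Proposition~\ref{prop:color} gives a coloring of $Q_b$ with
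$\lfloor b/2\rfloor$ colors and defect at most $\varepsilon$. Form $\chi_1$
as in Lemma~\ref{lem:product}, and rename its colors as the elements of
$\Z_L\times[N_1]$, where $N_1=m\lfloor b/2\rfloor/L$. For $u\in Q_{mb}$, let
$F(u)$ be the set of $c\in[N_1]$ such that $u$ misses $(i,c)$ for some $i$.
By Lemma~\ref{lem:product} and Chernoff's inequality, a random $u$ misses at
most a fraction $2\varepsilon$ of the colors, and so has
$|F(u)|\leq\varepsilon n$, except with probability at most
$e^{-\varepsilon m/3}$.

Let $n'=n-mb\geq n/L$, and let $\psi:Q_{n'}\to\Z_L$ be a uniformly random
function. We color $Q_n$ from the set $(\Z_L\setminus\{0\})\times[N_1]$. If
$\chi_1(u)=(i,c)$ and $i+\psi(v)\neq0$, give $(u|v)$ the color
$(i+\psi(v),c)$. Otherwise give it an independent uniform color from
$(\Z_L\setminus\{0\})\times F(u)$, or any color if $F(u)$ is empty.

The word $(u|v)$ never misses a color $(i,c)$ with $c\notin F(u)$. To serve
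the colors with $c\in F(u)$, we use the upper neighbors $(u|v')$. Each of
them independently receives $(i,c)$ with probability at least
$1/(L^2|F(u)|)$. If $|F(u)|\leq\varepsilon n$ and $v$ has at least $n'/4$
0's, the color is therefore missed with probability at most
$\exp(-1/(4L^3\varepsilon))=e^{-2L}$. The expected defect is thus at most
$$e^{-2L}+e^{-L^2/24}+e^{-n'/8}\leq e^{-L}.$$
There are $(L-1)N_1\geq(1-3/L)n/2$ colors, and we keep the best $N$. \qed

\section{Asymptotic bounds}\label{sec:bounds}

The lower bound is the sphere-covering argument of \cite{CEK}, which we
record with its dependence on $R$.

\begin{prop}\label{prop:lower}
For $1\leq R\leq n^{1/3}$, we have
$K^+(n,R)\geq(1-O(Rn^{-1/3}))\Psi(n,R)$.
\end{prop}
\proof All but a fraction $e^{-2n^{1/3}}$ of the words have weight at most
$W=\lfloor n/2+n^{2/3}\rfloor$. A codeword that covers one of them has weight
at most $W+R$, and so it covers at most
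$\sum_{j\leq R}\binom{W+R}{j}\leq\binom{W+2R}{R}\leq(W+2R)^R/R!$ words. \qed

\subsection{Selecting the blocks}

For the upper bound, we will cover $x$ by raising one 0 in each of $R$ blocks
taken from $J=J(D_{\gamma(x)})$. To avoid waste, only one of the
$\binom{|J|}{R}$ choices should lead to a codeword. The next lemma arranges
this by making the symbols outside $J$ spell out which subset of $J$ to use.
It is modeled on polynomial secret sharing \cite{Sh}. The important point is
that $t$ need only be polynomial in $M$.

\begin{lemma}\label{lem:select}
Let $1\leq R\leq k<M$ and $t>M(k+1)$, let $p>Mt$ be prime, and put
$\Sigma=\F_p^t$. There are sets $Y_U\subseteq\Sigma^M$, one for each
$(k-R)$-set $U\subseteq[M]$, which satisfy
$$\frac{|Y_U|}{|\Sigma|^M}\leq p^{-tR}\left(\binom kR^{-1}+\frac1p\right)$$
and have the following property. For every $k$-set $J\subseteq[M]$ and every
$h\in\Sigma^M$, there is an $R$-set $I\subseteq J$, determined by $J$ and
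$(h_j)_{j\notin J}$, such that some member of $Y_{J\setminus I}$ agrees with
$h$ outside $I$.
\end{lemma}
\proof Choose distinct points $z_{m,u}\in\F_p$ for $m\in[M]$ and
$u\in[k+1]$. There are pairwise coprime monic polynomials
$f_1,\ldots,f_M\in\F_p[z]$ of degree $t$ with
$$f_j(z_{m,u})=\begin{cases}u&\mbox{if }j\leq m,\\ 1&\mbox{if }j>m.
\end{cases}$$
To find them, let $H=\prod_{m,u}(z-z_{m,u})$, let $e_j$ be the polynomial of
degree less than $\deg H$ with the required values, and set
$f_j=e_j+(z^{t-\deg H}+\alpha_j)H$. A root of an earlier $f_i$ in
$\overline{\F}_p$ is not a root of $H$, so it rules out at most one
$\alpha_j\in\F_p$. There are fewer than $Mt<p$ such roots.

Write $f_J=\prod_{j\in J}f_j$. For a $k$-set $J$, put $N_m=|J\cap[m]|$, so
that $f_J(z_{m,u})=u^{N_m}$. The Vandermonde matrix $(u^i)$, with
$u\in[k+1]$ and $0\leq i\leq k$, is invertible. Hence every $\F_p$-valued
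function of $N_m$ is a linear functional of $f_J$. In particular, the
functional $\phi(f)=f(z_{1,1})$ takes the value 1 at every $f_J$.

If $I$ consists of the elements of $J$ in positions $r_1<\cdots<r_R$ of the
increasing order, put $\rk(I,J)=\sum_i\binom{r_i-1}{i}$. This is the
colexicographic rank, a bijection from the $R$-subsets of $J$ to
$\{0,\ldots,\binom kR-1\}$. Fix $U$, put $u_m=|U\cap[m]|$, and define
$\xi_m(N)=\sum_{u_m<r\leq N}\binom{r-1}{r-u_m}$. For every $k$-set
$J\supseteq U$,
$$\rk(J\setminus U,J)=\sum_{m\in[M]\setminus U}
\bigl(\xi_m(N_m)-\xi_m(N_{m-1})\bigr),$$
because the term for $m$ vanishes unless $m\in J$, in which case $m$ is in
position $N_m$ of $J$ and position $N_m-u_m$ of $J\setminus U$. So there is a
linear functional $\phi_U$ with $\phi_U(f_J)=\rk(J\setminus U,J)$ in $\F_p$
for all such $J$.

Identify remainders modulo $f_j$ with their coefficient vectors in $\Sigma$,
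and define
$$\langle h,f\rangle=\sum_{j=1}^M h_j\cdot(f\bmod f_j).$$
Let $V_U$ be the space of multiples of $f_U$ of degree at most $kt$. Its
dimension is $Rt+1$. Put $\Delta=\lceil p/\binom kR\rceil$, and let $Y_U$
consist of those $h$ for which, for some integer $0\leq\theta<\Delta$,
\begin{equation}\label{eq:check}
\langle h,f\rangle=\Delta\phi_U(f)+\theta\phi(f)\qquad
\mbox{for all }f\in V_U.
\end{equation}
As $k<M$, no nonzero member of $V_U$ is divisible by all the $f_j$. So for
each $\theta$, (\ref{eq:check}) imposes $Rt+1$ independent linear conditions
on $h$. Thus $|Y_U|/|\Sigma|^M\leq\Delta p^{-Rt-1}$, as required.

Now let $J$ and $h$ be given. The value $\langle h,f_J\rangle$ involves only
the $h_j$ with $j\notin J$. Represent it by an integer in $[0,p)$, and write
that integer as $\Delta r+\theta$ with $0\leq\theta<\Delta$. Then
$0\leq r<\binom kR$. Let $I$ be the subset with $\rk(I,J)=r$, and put
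$U=J\setminus I$. The functional
$\Delta\phi_U+\theta\phi-\langle h,\cdot\rangle$ on $V_U$ vanishes at $f_J$.
By coprimality, $f_J$ spans the kernel of the map
$f\mapsto(f\bmod f_j)_{j\in I}$ on $V_U$. The functional therefore factors
through this map, and equals $\langle e,\cdot\rangle$ for some $e\in\Sigma^M$
supported on $I$. Then $h+e\in Y_U$. \qed

\medskip
Any coloring of small defect now yields an efficient patched code.

\begin{prop}\label{prop:patched}
Let $\ell$ be a sufficiently large power of 2, and let $1\leq R\leq\ell/2$,
$M=\ell^3+1$ and $t=M(2\ell+1)+1$. Let $p\geq8^\ell$ be prime, and let
$\chi:Q_b\to\Sigma=\F_p^t$ have defect at most $\varepsilon$. Then there is a
random patched $(Mb,R)^+$-code $(S,T)$ with
$$\frac{\mathbf{E}|S|}{2^{Mb}}\leq\bigl(1+O(R/\ell)\bigr)\frac{R!}{(Mp^t)^R},
\qquad\frac{\mathbf{E}|T|}{2^{Mb}}\leq e^{-\ell/10}+M\varepsilon.$$
\end{prop}
\proof Take the sets $Y_U$ of Lemma~\ref{lem:select} for all $k$ with
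$R\leq k\leq2\ell$. Choose a uniformly random \emph{seed}
$(\gamma_0,h^0)\in G\times\Sigma^M$. Define $\gamma(y)$ by (\ref{eq:gamma}),
and put $h(y)=h^0+(\chi(y_1),\ldots,\chi(y_M))$. Let $S$ consist of the words
$y$ such that
$$\gamma(y)=[E]\quad\mbox{and}\quad h(y)\in Y_{J(E)}$$
for some $E\in\Eff_{g-R}$ with $|J(E)|+R\leq2\ell$. Let $T$ be the set of
words not $R$-covered by $S$.

For a fixed $y$, the pair $(\gamma(y),h(y))$ is uniform. Since
$\binom kR\leq4^\ell\leq2^{-\ell}p$,
$$\mathbf{P}(y\in S)\leq\frac{1+2^{-\ell}}{|G|\,p^{tR}}
\sum_{E\in\Eff_{g-R}}\binom{|J(E)|+R}{R}^{-1}.$$
We bound the sum by double counting. For each $E$, there are at least
$\binom{M-g}{R}$ sets $I$ of size $R$ such that no $P_j$ with $j\in I$ occurs
in $E$. Each gives a divisor $D=E+\sum_{j\in I}P_j\in\Eff_g$ with
$J(D)=J(E)\cup I$, and each $D$ arises at most $\binom{|J(D)|}{R}$ times. The
sum is therefore at most $|\Eff_g|/\binom{M-g}{R}$. Since
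$\binom{M-g}{R}\geq(1-1/\ell)^RM^R/R!$, Lemma~\ref{lem:div} gives the bound
on $\mathbf{E}|S|$.

Next fix $x$, and put $D=D_{\gamma(x)}$ and $J=J(D)$. Except with probability
at most $e^{-\ell/10}$, we have $\ell/2\leq|J|\leq2\ell$. Condition on such a
$\gamma_0$, and on the coordinates of $h^0$ outside $J$. These determine the
set $I$ that Lemma~\ref{lem:select} assigns to $J$ and $h(x)$. Condition also
on the coordinates of $h^0$ in $J\setminus I$, and fix
$h'\in Y_{J\setminus I}$ that agrees with $h(x)$ outside $I$. The colors
$h'_j-h^0_j$ for $j\in I$ are still uniform.

Suppose that for every $j\in I$, the block $x_j$ has an upper neighbor of
color $h'_j-h^0_j$. Moving to these neighbors produces a word $y$ that
$R$-covers $x$, with $h(y)=h'$ and $\gamma(y)=[E]$, where
$E=D-\sum_{j\in I}P_j$. As $J(E)=J\setminus I$, we have $y\in S$. So the
conditional probability that $x\in T$ is at most the sum, over all $j\in[M]$,
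of the fraction of colors missed by $x_j$. The average of this sum over $x$
is at most $M\varepsilon$. \qed

\subsection{Exact asymptotics for small radius}

It remains to choose the parameters and cover the patch.

\begin{theorem}\label{thm:main}
For all large $n$, uniformly in $1\leq R\leq(\log n)^{1/18}$,
$$K^+(n,R)=\left(1+O\!\left(\frac{R}{(\log n)^{1/17}}\right)\right)
\frac{R!\,2^{n+R}}{n^R}.$$
\end{theorem}
\proof The lower bound is Proposition~\ref{prop:lower}. For the upper bound,
let $\ell$ be the largest power of 2 not exceeding $(\log n)^{1/17}$, and
take $M$ and $t$ as in Proposition~\ref{prop:patched}. Note that
$R\log\ell=o(\ell)$. Put
$$b=\lfloor(1-1/\ell)n/M\rfloor,\qquad m=n-Mb\geq n/\ell,\qquad
z=\bigl((1-3/\ell)b/2\bigr)^{1/t}.$$
Since $t\leq3\ell^4$ and $\log n\geq\ell^{17}$, we have
$\log z\geq\ell^{12}$. For all large $z$ there is a prime $p$ in
$[z-z^{0.525},z]$, by a theorem of Baker, Harman and Pintz \cite{BHP}. It
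satisfies $p\geq8^\ell$ and $(1-1/\ell)z^t\leq p^t\leq z^t$, and hence
$Mp^t=(1-O(1/\ell))\,n/2$.

Proposition~\ref{prop:boost}, with $L=\ell$, gives a coloring of $Q_b$ with
$p^t$ colors and defect at most $e^{-\ell}$. Apply
Proposition~\ref{prop:patched} to it, and take expectations in
(\ref{eq:semi}):
\begin{equation}\label{eq:final}
K^+(n,R)\leq\bigl(1+O(R/\ell)\bigr)\Psi(n,R)
+2e^{-\ell/10}\,2^{n-m}K^+(m,R).
\end{equation}

A crude bound on $K^+(m,R)$ is enough. A word of $Q_m$ with at least $m/4$
0's is $R$-covered by at least $B=(m/5)^R/R!$ words. Choose each word
independently with probability $(\log B)/B$, and add those left uncovered.
This shows that
$$\frac{K^+(m,R)}{2^m}\leq\frac{1+\log B}{B}+e^{-m/8}
\leq\frac{3R\log n}{B}.$$
The last term of (\ref{eq:final}), divided by $\Psi(n,R)$, is therefore at
most
$$6R(\log n)(5\ell/2)^Re^{-\ell/10}=e^{-\ell/10+o(\ell)}=O(1/\ell),$$
which completes the proof. \qed

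\section{Polynomial-time codes}\label{sec:explicit}

Cooper, Ellis and Kahng \cite[Section 5]{CEK} asked whether asymmetric codes
within a constant factor of optimal can be computed in polynomial time. For
constant $R$, the random colorings above are needed only at a bounded length,
and this gives an affirmative answer.

\begin{theorem}
Fix $R\geq1$ and $\varepsilon>0$. There are $(n,R)^+$-codes $\C_n$ with
$|\C_n|\leq(1+\varepsilon)K^+(n,R)$ for all large $n$, such that membership
in $\C_n$ can be decided, and a codeword covering a given word can be found,
deterministically in time polynomial in $n$.
\end{theorem}
\proof Fix a small $\eta>0$. Choose $\ell\geq2R$ so large that the factor
$1+O(R/\ell)$ in Proposition~\ref{prop:patched} is less than $1+\eta$, and
$e^{-\ell/10}<\eta^{R+1}/2$. By Proposition~\ref{prop:color}, fix an even
$b_0$ and a coloring of $Q_{b_0}$ with $b_0/2$ colors and defect at most
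$\eta^{R+1}/(4M)$. This coloring, the group $G$ and the divisors involved
form a finite table that does not depend on $n$.

For large $n$, put $b=\lfloor(n-\sqrt n)/M\rfloor$. Lemma~\ref{lem:product}
gives a polynomial-time coloring of $Q_b$ with $N=\lfloor b/b_0\rfloor b_0/2$
colors and no larger defect. Let $p$ be the largest prime with $p^t\leq N$,
so that $p^t\sim N$ by the prime number theorem. Keep the first $p^t$ colors;
this at most doubles the defect. For any given seed, membership in the set
$S$ of Proposition~\ref{prop:patched} can then be decided in polynomial time,
since the construction in Lemma~\ref{lem:select} needs only searches through
$\F_p$ and linear algebra of bounded dimension. Membership in $T$ is decided
by testing $O(n^R)$ words for membership in $S$.

There are polynomially many seeds. Let the remaining $n-Mb\geq\sqrt n$
coordinates specify the seed, by reading them as an integer modulo the number
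of seeds. Every seed then occurs with $1+o(1)$ times its uniform frequency.
For all large $n$, we obtain a polynomial-time patched $(n,R)^+$-code
$(S_n,T_n)$ with $|S_n|\leq(1+\eta)\Psi(n,R)$ and $|T_n|\leq\eta^{R+1}2^n$.

Put $\C_n=Q_n$ for $n$ below a suitable constant. Otherwise put
$\C_n=(S_{n-m},T_{n-m})\boxplus\C_m$, where $m=\lceil\eta n\rceil$. The
recursion has depth $O(\log n)$, so membership is decidable in polynomial
time, and a covering codeword is found by trying $O(n^R)$ words. The density
$f(n)$ of $\C_n$ satisfies
$$f(n)\leq(1+\eta)\left(\frac{n}{n-m}\right)^R+\eta f(m).$$
Hence $f$ is bounded, and $\limsup f(n)\leq(1+\eta)(1-\eta)^{-R-1}$. Take
$\eta$ small and apply Proposition~\ref{prop:lower}. \qed

\section{Conclusion}\label{sec:conclusion}

The main open question is the true range of Theorem~\ref{thm:main}. One would
like to know whether $K^+(n,R)\sim\Psi(n,R)$ for all $R=o(\sqrt n)$, and we
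have neither proved nor disproved this. The exponent $1/18$ has not been
optimized, but the method stops at a power of $\log n$ in two places.
Lemma~\ref{lem:rounds} needs blocks whose length is exponential in their
number, and Lemma~\ref{lem:select} needs exponentially many colors. Is the
optimal density even bounded when $R=n^c$ for some small $c>0$?

The rate of convergence is also open. Is $K^+(n,1)=(1+O(n^{-c}))2^{n+1}/n$
for some $c>0$? Finally, the checksum (\ref{eq:gamma}) relies on the fact
that every change increases the weight of its block. Our proof therefore does
not carry over to symmetric codes, and it would be interesting to reach the
same range of radii for them.

\begin{thebibliography}{99}

\bibitem{BHP} R.~C. Baker, G.~Harman and J.~Pintz, The difference between
consecutive primes, II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.

\bibitem{CEK} J.~N. Cooper, R.~B. Ellis and A.~B. Kahng, Asymmetric binary
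covering codes, \emph{J. Combin. Theory Ser. A} 100 (2002), 232--249;
arXiv:math/0309081.

\bibitem{E} R.~B. Ellis, Density of normal binary covering codes,
arXiv:math/0409171.

\bibitem{GKPW} J.~Gao, P.~Kuang, O.~Pikhurko and Y.~Wang, An improved bound
on the minimum size of Tur\'an $(r+1,r)$-systems, arXiv:2608.23967.

\bibitem{KSV} M.~Krivelevich, B.~Sudakov and V.~H. Vu, Covering codes with
improved density, \emph{IEEE Trans. Inform. Theory} 49 (2003), 1812--1815.

\bibitem{L} M.~Liu, The minimum density of binary covering codes,
arXiv:2612.45940.

\bibitem{LP} X.~Liu and O.~Pikhurko, A note on the minimum size of Tur\'an
systems, 2026.

\bibitem{P} O.~Pikhurko, Constructions of Tur\'an systems that are tight up
to a multiplicative constant, \emph{Adv. Math.} (2025).

\bibitem{R} V.~R\"odl, On a packing and covering problem, \emph{European J.
Combin.} 6 (1985), 69--78.

\bibitem{Sh} A.~Shamir, How to share a secret, \emph{Comm. ACM} 22 (1979),
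612--613.

\bibitem{St} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes},
2nd ed., Springer, 2009.

\bibitem{VT} R.~R. Varshamov and G.~M. Tenengolts, Codes which correct single
asymmetric errors, \emph{Avtomat. i Telemekh.} 26 (1965), 288--292.

\bibitem{XL} C.~Xing and J.~Ling, A construction of binary constant-weight
codes from algebraic curves over finite fields, \emph{IEEE Trans. Inform.
Theory} 51 (2005), 3674--3678.

\end{thebibliography}

\end{document}
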